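\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,bm,hyperref}
\allowdisplaybreaks
\newcommand{\ud}{\mathrm{d}}
\newcommand{\lb}{\bar{l}}
\newcommand{\ret}{\Box^{-1}_\text{ret}}

\begin{document}

\title{Gravitational field and equations of motion of spinning $N$-body systems\\ in the second post-Minkowskian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain in closed form the gravitational field and the equations of motion of $N$ spinning particles at the second post-Minkowskian (2PM) order of general relativity. The results hold in harmonic coordinates, for arbitrary masses and velocities and with retarded propagation, so they include the three-body forces, the precession of the spins and the radiation reaction. They are expressed through the positions, velocities and spins at a single time, and involve only algebraic functions and logarithms. The main ingredient is an algebraic, Lorentz-covariant generalization of the mixed second derivative of Fock's kernel $\ln(r_1+r_2+r_{12})$. We write the formulas to linear order in each spin, and show that the same functions suffice for any finite number of spin-induced multipoles and tidal couplings. As checks we recover known terms of the 2.5 post-Newtonian metric and, for collinear motion at any speed, the known 2PM self-force of two spinless bodies.
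\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The post-Minkowskian (PM) approximation of general relativity is an expansion in Newton's constant $G$ in which the velocities are left arbitrary. Its first order is well understood for any number $N$ of point masses. The Hamiltonian was given by Ledvinka, Sch\"afer and Bi\v{c}\'ak~\cite{LSB}, and Blanchet and Fokas~\cite{BF} expressed the harmonic-coordinate field and equations of motion through simultaneous positions and velocities. At that order the forces act between pairs and there is no radiation reaction. Three-body forces and dissipation both enter at order $G^2$.

For two spinless bodies the retarded 2PM problem was solved by Westpfahl and G\"oller~\cite{WG,W85} and by Bel, Damour, Deruelle, Ib\'a\~nez and Martin~\cite{Bel}, and the world lines have recently been integrated~\cite{BDG}. The transport of a test spin along these world lines gives the 2PM spin-orbit coupling~\cite{BD}. Mogull, Plefka and Stoldt~\cite{MPS} have obtained the 2PM trajectories of two bodies to linear order in spin, in Fourier space.

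Less is known for $N\geqslant 3$. Loebbert, Plefka, Shi and Wang~\cite{LPSW} wrote the conservative spinless 2PM action as an integral over three world lines. Jones and Solon~\cite{JS} computed the corresponding Hamiltonian in momentum space. Both works pass to position space only after a further expansion. In the post-Newtonian (PN) approximation, the spinless $N$-body problem has just been solved in closed form at 2PN order~\cite{HSB,HYN}, and the $N$-body spin-orbit and spin$(a)$-spin$(b)$ interactions are known at next-to-leading order~\cite{HS,WT}.

The purpose of this paper is to carry the field and the equations of motion of Ref.~\cite{BF} to order $G^2$, for any $N$, with spins and with radiation reaction. The field is given by Eq.~\eqref{field}, and the motion by Eqs.~\eqref{mpd} with the regular field~\eqref{hreg}. Every term is a finite derivative of an explicit elementary function. No integral and no expansion in velocities remains, so the formulas contain the $G^2$ terms of all PN orders, conservative and dissipative. To our knowledge, the position-space 2PM field and equations of motion of spinning bodies have not been given before, even for $N=2$. Our expansions are formal series in $G$, and we do not discuss a Lagrangian or balance equations at this order.

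Several ingredients are due to earlier work. The integration over ellipsoids in Sec.~\ref{sec:segment} goes back to the weak-field Green function of DeWitt and DeWitt~\cite{DD}; see also~\cite{KT,PP}. The use of derivatives with respect to the world lines, and of retarded and doubly retarded points, belongs to the two-body theory~\cite{Bel,W85,BD}. Moreover, the spinless $G^2$ field is a sum over pairs, so it is in principle contained in the two-body field of Ref.~\cite{Bel}, which its authors describe as algebraically closed. We do not claim that part of the field as new. We have not met elsewhere the symmetric and nonsingular expression~\eqref{Fmunu}, on which our treatment of spins and three-body forces rests.

The paper is organized as follows. Section~\ref{sec:model} sets up the equations. We evaluate the basic nonlinear integral in Sec.~\ref{sec:kernel}, construct the field in Sec.~\ref{sec:field} and derive the equations of motion in Sec.~\ref{sec:eom}. Higher multipoles are treated in Sec.~\ref{sec:multi}. Appendix~\ref{app:proof} completes the evaluation of the integral, and Apps.~\ref{app:PN} and~\ref{app:self} contain comparisons with known results.

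\section{Field equations and description of the bodies}
\label{sec:model}

We set $c=1$, use the signature $(-+++)$, move indices with $\eta_{\mu\nu}$, and write $(AB)=A_\mu B^\mu$. In terms of $h^{\mu\nu}=\sqrt{-g}g^{\mu\nu}-\eta^{\mu\nu}$ and its trace $h$, the Einstein equations in harmonic coordinates are~\cite{LRR}
\begin{equation}\label{EE}
\Box h^{\alpha\beta}=16\pi G|g|T^{\alpha\beta}+\Lambda^{\alpha\beta}+\mathcal{O}(h^3)\,,\qquad \partial_\beta h^{\alpha\beta}=0\,,
\end{equation}
where
\begin{align}\label{Lambda}
\Lambda^{\alpha\beta}={}&-h^{\mu\nu}\partial_\mu\partial_\nu h^{\alpha\beta}+\tfrac12\partial^\alpha h_{\mu\nu}\partial^\beta h^{\mu\nu}-\tfrac14\partial^\alpha h\,\partial^\beta h+\partial_\nu h^{\alpha\mu}\bigl(\partial^\nu h^\beta_\mu+\partial_\mu h^{\beta\nu}\bigr)\nonumber\\
&-2\partial^{(\alpha}h_{\mu\nu}\partial^\mu h^{\beta)\nu}+\eta^{\alpha\beta}\Bigl[-\tfrac14\partial_\lambda h_{\mu\nu}\partial^\lambda h^{\mu\nu}+\tfrac18\partial_\mu h\,\partial^\mu h+\tfrac12\partial_\mu h_{\nu\lambda}\partial^\nu h^{\mu\lambda}\Bigr]\,.
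\end{align}
We solve them with the retarded integral $\ret$. To the same accuracy the metric is $g_{\mu\nu}=\eta_{\mu\nu}+k_{\mu\nu}$ with
\begin{equation}\label{kmunu}
k_{\mu\nu}=-h_{\mu\nu}+\tfrac12h\,\eta_{\mu\nu}+h_{\mu\lambda}h^\lambda_\nu-\tfrac12h\,h_{\mu\nu}+\bigl(\tfrac18h^2-\tfrac14h_{\alpha\beta}h^{\alpha\beta}\bigr)\eta_{\mu\nu}\,.
\end{equation}

Each body is a pole-dipole particle~\cite{MPT} with mass $m$, world line $z^\mu(\tau)$ and spin tensor $\Sigma^{\mu\nu}$. Here $\tau$ is the Minkowskian proper time, and we pose $u^\mu=\ud z^\mu/\ud\tau$, $P^{\mu\nu}=\eta^{\mu\nu}+u^\mu u^\nu$ and $e=(-g_{\mu\nu}u^\mu u^\nu)^{1/2}$. Until Sec.~\ref{sec:multi} we drop terms that are quadratic in the spin of one body, and keep products of the spins of different bodies. The Mathisson-Papapetrou equations then read
\begin{subequations}\label{mpd}
\begin{align}
\frac{\ud u^\mu}{\ud\tau}&=-P^\mu_\nu\Bigl[\Gamma^\nu_{\alpha\beta}u^\alpha u^\beta+\frac{e}{m}\Sigma^{\alpha\beta}u^\lambda\bigl(\partial_\alpha\Gamma^\nu_{\beta\lambda}+\Gamma^\nu_{\alpha\sigma}\Gamma^\sigma_{\beta\lambda}\bigr)\Bigr]\,,\\
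\frac{\ud\Sigma^{\mu\nu}}{\ud\tau}&=2\Gamma^{[\mu}_{\alpha\beta}\Sigma^{\nu]\beta}u^\alpha\,.
\end{align}
\end{subequations}
We impose the condition $\Sigma^{\mu\alpha}g_{\alpha\beta}u^\beta=0$ and take $S^{\mu\nu}=P^\mu_\alpha P^\nu_\beta\Sigma^{\alpha\beta}$ as the independent spin variable. The condition is solved by
\begin{equation}\label{ssc}
\Sigma^{\mu\nu}=S^{\mu\nu}-\frac{2}{e^2}\,u^{[\mu}S^{\nu]\alpha}k_{\alpha\beta}u^\beta\,.
\end{equation}
With $\delta=\delta^{(4)}(x-z)$, the particle contributes to $T^{\mu\nu}$ the integral over $\tau$ of $(m/e)u^\mu u^\nu\delta/\sqrt{-g}-\nabla_\alpha(\Sigma^{\alpha(\mu}u^{\nu)}\delta/\sqrt{-g})$. Expanding the covariant derivative gives
\begin{subequations}\label{source}
\begin{align}
|g|T^{\mu\nu}&=\sum_a\int\ud\tau\Bigl[M_a^{\mu\nu}\delta-\partial_\alpha\bigl(M_a^{\alpha\mu\nu}\delta\bigr)\Bigr]\,,\qquad M^{\alpha\mu\nu}=\sqrt{-g}\,\Sigma^{\alpha(\mu}u^{\nu)}\,,\\
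M^{\mu\nu}&=\sqrt{-g}\Bigl[\frac{m}{e}u^\mu u^\nu+\Gamma^{(\mu}_{\alpha\beta}\Sigma^{\nu)\alpha}u^\beta+\Gamma^\beta_{\beta\alpha}\Sigma^{\alpha(\mu}u^{\nu)}\Bigr]\,.
\end{align}
\end{subequations}
The metric on a world line is defined by dimensional regularization~\cite{DJS}. At first order this amounts to omitting the particle's own field. The rule at second order is worked out in Sec.~\ref{sec:reg}.

We now choose a reference point $y_a$ on each world line and put $\tau=0$ there. From now on $u_a$ and $S_a$ denote the values at $y_a$, and $\epsilon_{ab}=-(u_au_b)$. We expand about the tangent lines $\mathcal{L}_a$: $y_a+u_a\tau$. We assume that no two of them meet; the formulas extend by continuity to other configurations as long as their denominators do not vanish. For a field point $x$ we define
\begin{equation}\label{defs}
R_a=P_a(x-y_a)\,,\quad \rho_a=\sqrt{(R_aR_a)}\,,\quad X_a=R_a+\rho_au_a\,,\quad \tau_a=-u_{a\mu}(x-y_a)^\mu-\rho_a\,.
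\end{equation}
Thus $\rho_a$ is the distance to $\mathcal{L}_a$ in its rest frame, $\tau_a$ is the retarded proper time, and $X_a$ is the null vector from the retarded point to $x$. We also write
\begin{equation}
\phi_a=\frac{1}{\rho_a}\,,\qquad \langle f\rangle_a=\frac{f(\tau_a)}{\rho_a}=-4\pi\,\ret\int\ud\tau\,f(\tau)\,\delta^{(4)}(x-y_a-u_a\tau)\,,
\end{equation}
and $D_{a\mu}=\partial/\partial y_a^\mu$. Note that $\partial_\mu\phi_a=-D_{a\mu}\phi_a$ and $(u_aD_a)\phi_a=0$.

\section{The relativistic Fock kernel}
\label{sec:kernel}

The nonlinear interaction of two bodies is governed by the derivatives of $\ret(\phi_a\phi_b)$. For bodies at rest this is Fock's kernel $\ln(r_a+r_b+r_{ab})$~\cite{Fock}, up to an infinite constant. The derivatives themselves are convergent, and we define
\begin{equation}\label{VFL}
V^{ab}_\mu=\ret\bigl(\phi_b\,D_{a\mu}\phi_a\bigr)\,,\qquad F^{ab}_{\mu\nu}=D_{b\nu}V^{ab}_\mu\,,\qquad L_{ab}=u_b^\mu V^{ab}_\mu\,.
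\end{equation}
Only $F^{ab}_{\mu\nu}$ and $L_{ab}$ will be needed. In this section we take $(a,b)=(1,2)$ and write $\epsilon=\epsilon_{12}$ and $F_{\mu\nu}=F^{12}_{\mu\nu}$.

\subsection{Reduction to a finite segment}
\label{sec:segment}

We work in the rest frame of $\mathcal{L}_1$, with $\bm{y}_1$ at the origin and $\mathbf{x}=\rho_1\bm{n}$. Let $(t_2(\tau),\bm{p}(\tau))$ be the points of $\mathcal{L}_2$. We write $\phi_2$ as a retarded integral over $\tau$ and temporarily cut it off in the remote past. Then
\begin{equation}\label{double}
\ret(\phi_1\phi_2)=-\frac{1}{4\pi}\int\ud\tau\int\frac{\ud^3\mathbf{x}'}{|\mathbf{x}'-\bm{y}_1|}\,\frac{\delta\bigl(T-\chi(\mathbf{x}')\bigr)}{|\mathbf{x}-\mathbf{x}'|\,|\mathbf{x}'-\bm{p}|}\,,
\end{equation}
where $T=t-t_2(\tau)$ and $\chi(\mathbf{x}')=|\mathbf{x}-\mathbf{x}'|+|\mathbf{x}'-\bm{p}|$. Let $b=|\mathbf{x}-\bm{p}|$. The inner integral vanishes for $T<b$, that is, after the retarded time $\tau_+\equiv\tau_2$. For $T>b$ it is the Newtonian potential at $\bm{y}_1$ of a layer on the ellipsoid $\chi=T$. Since $|\nabla\chi|^2=(\chi^2-b^2)/(|\mathbf{x}-\mathbf{x}'||\mathbf{x}'-\bm{p}|)$, the surface density of the layer is $|\nabla\chi|/(T^2-b^2)$.

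The potential of a uniform rod of unit mass joining the two foci is
\begin{equation}
U(\chi)=\frac1b\ln\frac{\chi+b}{\chi-b}\,,\qquad U'(\chi)=-\frac{2}{\chi^2-b^2}\,.
\end{equation}
The function $2\pi U(\max\{\chi,T\})$ is continuous, is harmonic off the ellipsoid and vanishes at infinity. The jump of its normal derivative corresponds to the surface density just found. It is therefore the potential of the layer, and
\begin{equation}
\ret(\phi_1\phi_2)=-\frac12\int^{\tau_+}\ud\tau\,U\bigl(\max\{\chi(\bm{y}_1),T\}\bigr)\,.
\end{equation}

The integrand depends on $\bm{y}_1$ only where $T<\chi(\bm{y}_1)=\rho_1+r$, with $r=|\bm{p}|$. This means $\tau>\tau_-$, where $\tau_-$ is the doubly retarded time: a light signal leaving $\mathcal{L}_2$ at $\tau_-$ reaches $\mathcal{L}_1$ at the retarded point of $x$. At $\mathbf{x}'=\bm{y}_1$ we have $\nabla\chi=-(\bm{n}+\bm{p}/r)$ and $\chi^2-b^2=2\rho_1(r+\bm{n}\cdot\bm{p})$. Differentiating with respect to $\bm{y}_1$ therefore gives $V^{12}_0=0$ and
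\begin{equation}\label{Vline}
\bm{V}^{12}=-\frac{1}{2\rho_1}\int_{\tau_-}^{\tau_+}\ud\tau\,\nabla\psi\bigl(\bm{p}(\tau)\bigr)\,,\qquad\psi(\bm{p})=\ln\bigl(|\bm{p}|+\bm{n}\cdot\bm{p}\bigr)\,.
\end{equation}
This does not depend on the cutoff. The integrand defining $V^{12}_\mu$ in Eq.~\eqref{VFL} is $\mathcal{O}(|\mathbf{x}'|^{-4})$ at infinity and is locally integrable, so the cutoff can be removed by dominated convergence.

\subsection{Closed form}

Let $Z=X_2-X_1$ be the separation of the two retarded points, so that $Z^2=-2(X_1X_2)\geqslant0$. We introduce
\begin{subequations}\label{invariants}
\begin{align}
d_1&=\sqrt{Z^2+(u_1Z)^2}\,, & l_1&=d_1-(u_1Z)\,, & \lb_1&=d_1+(u_1Z)\,, & s_1&=2\rho_1+l_1\,,\\
d_2&=\sqrt{Z^2+(u_2Z)^2}\,, & l_2&=d_2+(u_2Z)\,, & \lb_2&=d_2-(u_2Z)\,, & s_2&=2\rho_2+l_2\,.
\end{align}
\end{subequations}
Here $d_1>0$ is the distance from $\mathcal{L}_1$ to the retarded point on $\mathcal{L}_2$, and similarly for $d_2$. From $l_1\lb_1=l_2\lb_2=Z^2$ we get
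\begin{equation}
Q\equiv\frac{\lb_1+\lb_2}{l_1+l_2}=\frac{\lb_1}{l_2}=\frac{\lb_2}{l_1}\,.
\end{equation}
We assume $Z^2>0$ in the derivation, and the case $Z^2=0$ follows by continuity.

The vector $Z_-=Z+l_2u_2$ is null and $(u_2Z_-)=-d_2<0$. Hence $Z_-$ joins the doubly retarded point to the retarded point on $\mathcal{L}_1$, and $\tau_+-\tau_-=l_2$. At the two ends of the segment we have
\begin{subequations}\label{ends}
\begin{align}
r_+&=d_1\,, & 2\rho_1(r_++\bm{n}\cdot\bm{p}_+)&=(\rho_1+d_1)^2-(u_1X_2)^2=\lb_1s_1\,,\\
r_-&=-(u_1Z_-)=l_1-d_1+\epsilon\,l_2\,, & 2\rho_1(r_-+\bm{n}\cdot\bm{p}_-)&=-2(X_1Z_-)=l_2s_2\,.
\end{align}
\end{subequations}
Contracting Eq.~\eqref{Vline} with $u_2$ turns the integrand into $\ud\psi/\ud\tau$, and we obtain
\begin{equation}\label{L12}
L_{12}=-\frac{1}{2\rho_1}\ln\frac{Q\,s_1}{s_2}\,,\qquad L_{21}=-\frac{1}{2\rho_2}\ln\frac{Q\,s_2}{s_1}\,.
\end{equation}

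To get $F_{\mu\nu}$ we translate the segment in Eq.~\eqref{Vline}, which requires the integral of the Hessian of $\psi$ along it. We show in App.~\ref{app:proof} that this integral is algebraic. The result is
\begin{equation}\label{Fmunu}
F_{\mu\nu}=-\frac{1}{\mathcal{D}}\Bigl(\delta_\mu^\alpha+\frac{X_{1\mu}u_1^\alpha}{\rho_1}\Bigr)\Bigl(\delta_\nu^\beta+\frac{X_{2\nu}u_2^\beta}{\rho_2}\Bigr)W_{\alpha\beta}\,,
\end{equation}
where
\begin{subequations}\label{W}
\begin{align}
W_{\alpha\beta}={}&\frac{C\,\eta_{\alpha\beta}}{s_1s_2}+\frac{(X_2+\lb_1u_1)_\alpha(X_1+l_1u_1)_\beta}{d_1s_1}+\frac{(X_2+l_2u_2)_\alpha(X_1+\lb_2u_2)_\beta}{d_2s_2}\nonumber\\
&-\frac{X_{2\alpha}u_{1\beta}+u_{1\alpha}X_{1\beta}}{s_1}-\frac{X_{2\alpha}u_{2\beta}+u_{2\alpha}X_{1\beta}}{s_2}\nonumber\\
&+\frac{2\epsilon X_{2\alpha}X_{1\beta}+X_{2\alpha}(\lb_2u_1+l_1u_2)_\beta+(l_2u_1+\lb_1u_2)_\alpha X_{1\beta}+2Z^2u_{1(\alpha}u_{2\beta)}}{s_1s_2}\,,\\
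C={}&2(d_1d_2+\rho_1d_2+\rho_2d_1)+\epsilon Z^2-\lb_1\lb_2\,,\\
\mathcal{D}={}&d_1d_2+(u_1Z)(u_2Z)+\epsilon Z^2\,.
\end{align}
\end{subequations}
The quantities $d_a$, $s_a$, $\mathcal{D}$, $l_1+l_2$ and $\lb_1+\lb_2$ are strictly positive, also when $Z^2=0$. Hence $F_{\mu\nu}$ and $L_{ab}$ are analytic off the two lines, and have no singularity at equal velocities.

There are three checks of Eq.~\eqref{Fmunu}. First, it satisfies $F^{12}_{\mu\nu}=F^{21}_{\nu\mu}$, although the derivation treats the two bodies differently. Second, for bodies at rest we have $s_1=s_2=s\equiv r_1+r_2+r_{12}$, $\mathcal{D}=2r_{12}^2$ and $C=2r_{12}s$, and it reduces to
\begin{equation}
F_{ij}=\frac{n_{12}^in_{12}^j-\delta^{ij}}{r_{12}\,s}+\frac{(n_{12}^i-n_1^i)(n_{12}^j+n_2^j)}{s^2}=D_{1i}D_{2j}\ln s\,.
\end{equation}
Third, applying $\ret$ to the Leibniz formula for $\Box(\phi_1\phi_2)$ gives the trace independently:\footnote{For example, take $u_1=(1,0,0,0)$, $u_2=(\frac54,\frac34,0,0)$, $X_1=(28,0,0,28)$ and $X_2=(53,27,36,28)$. Then $\rho_1=28$, $\rho_2=46$, $d_1=45$, $d_2=39$, $C=10584$ and $\mathcal{D}=3780$. Substitution in either Eq.~\eqref{Fmunu} or Eq.~\eqref{trace} gives $F^\lambda{}_\lambda\simeq-3.1122\times10^{-4}$.}
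\begin{equation}\label{trace}
F^\lambda{}_\lambda=\frac12\Bigl(\frac{1}{\rho_1\rho_2}-\frac{1}{\rho_1d_2}-\frac{1}{\rho_2d_1}\Bigr)\,.
\end{equation}

\section{Derivation of the gravitational field}
\label{sec:field}

\subsection{One-body terms}

At first order the sources~\eqref{source} move on the tangent lines, and the field is the sum of
\begin{equation}\label{h1}
h_a^{\mu\nu}=-4G\,t_a^{\mu\nu}\phi_a\,,\qquad t_a^{\mu\nu}=m_au_a^\mu u_a^\nu+S_a^{\alpha(\mu}u_a^{\nu)}D_{a\alpha}\,.
\end{equation}
The operator $t_a^{\mu\nu}$ has trace $-m_a$ and satisfies $t_a^{\mu\nu}D_{a\nu}\phi_a=0$.

Inserting $h_a$ twice in Eq.~\eqref{Lambda}, and writing $n_a=R_a/\rho_a$, we find the stationary source
\begin{equation}
\frac{G^2m_a^2}{\rho_a^4}\bigl(4n_a^\mu n_a^\nu-14u_a^\mu u_a^\nu-2P_a^{\mu\nu}\bigr)+\frac{16G^2m_a}{\rho_a^5}u_a^{(\mu}S_a^{\nu)\alpha}n_{a\alpha}\,.
\end{equation}
The corresponding solution is
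\begin{equation}\label{haa}
h_{aa}^{\mu\nu}=-\frac{G^2m_a^2}{\rho_a^2}\bigl(7u_a^\mu u_a^\nu+n_a^\mu n_a^\nu\bigr)+\frac{4G^2m_a}{\rho_a^3}u_a^{(\mu}S_a^{\nu)\alpha}n_{a\alpha}\,.
\end{equation}
It is divergence free, and agrees with the $G^2$ part of the slowly rotating Kerr metric in harmonic coordinates.

\subsection{Nonlinear interaction of two fields}

For $a\neq b$ we insert $h_a$ as the first factor and $h_b$ as the second factor in each term of Eq.~\eqref{Lambda}. Every derivative becomes $-D_a$ or $-D_b$, and can be taken outside the retarded integral together with $t_a$ and $t_b$. All terms except the first contain one $D_a$ and one $D_b$, and so give derivatives of $F^{ab}_{\mu\nu}$. The first term contains
\begin{equation}
t_a^{\mu\nu}D_{b\mu}D_{b\nu}=\bigl[m_a(u_aD_b)+S_a^{\mu\nu}D_{a\mu}D_{b\nu}\bigr](u_aD_b)\,,
\end{equation}
and so gives derivatives of $L_{ba}$. With $K=t_a^{\mu\nu}t_{b\mu\nu}-\frac12m_am_b$ and $F=F^{ab}$, we obtain
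\begin{align}\label{hfield}
\mathcal{F}_{ab}^{\alpha\beta}=16G^2\Bigl\{&-t_b^{\alpha\beta}\bigl[m_a(u_aD_b)+S_a^{\mu\nu}D_{a\mu}D_{b\nu}\bigr]L_{ba}+\tfrac12K\,F^{(\alpha\beta)}\nonumber\\
&+t_a^{\mu(\alpha}t_b^{\beta)\nu}\bigl(\eta_{\mu\nu}F^\lambda{}_\lambda+F_{\nu\mu}\bigr)-2\,t_{a\mu\nu}\,t_b^{\nu(\alpha}F^{\beta)\mu}\nonumber\\
&+\eta^{\alpha\beta}\Bigl[-\tfrac14K\,F^\lambda{}_\lambda+\tfrac12\,t_a^{\nu\lambda}\,t^\mu_{b\lambda}F_{\mu\nu}\Bigr]\Bigr\}\,.
\end{align}

\subsection{Corrections to the sources}

It remains to compute the change of the source $a$ caused by the first-order field of $b$. On $\mathcal{L}_a$ the potential $\phi_b$ equals $I_0(\tau)=1/d_{ab}(\tau)$, where
\begin{equation}
d_{ab}(\tau)=\bigl|R_{ab}+\tau P_bu_a\bigr|\,,\qquad R_{ab}=P_b(y_a-y_b)\,.
\end{equation}
With $w=(\epsilon_{ab}^2-1)^{1/2}$, the first and second primitives of $I_0$ that vanish at $\tau=0$ are
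\begin{subequations}\label{In}
\begin{align}
I_1(\tau)&=\frac1w\ln\frac{d_{ab}(0)+d_{ab}(\tau)+w\tau}{d_{ab}(0)+d_{ab}(\tau)-w\tau}\,,\\
I_2(\tau)&=\Bigl[\tau+\frac{(R_{ab}u_a)}{w^2}\Bigr]I_1(\tau)-\frac{d_{ab}(\tau)-d_{ab}(0)}{w^2}\,.
\end{align}
\end{subequations}
They are regular as $w\to0$, with limits $\tau/d_{ab}$ and $\tau^2/(2d_{ab})$.

The first-order metric, Christoffel symbol and acceleration due to $b$ are obtained by applying to $\phi_b$ the operators
\begin{subequations}\label{ops}
\begin{align}
\hat{k}_{\mu\nu}&=4G\bigl(t_{b\mu\nu}+\tfrac12m_b\eta_{\mu\nu}\bigr)\,,\qquad\hat{\Gamma}_{\mu\alpha\beta}=\tfrac12D_{b\mu}\hat{k}_{\alpha\beta}-D_{b(\alpha}\hat{k}_{\beta)\mu}\,,\\
\hat{f}^\mu&=-P_a^{\mu\nu}\Bigl[\hat{\Gamma}_{\nu\alpha\beta}u_a^\alpha u_a^\beta-\frac{1}{m_a}S_a^{\alpha\beta}u_a^\lambda D_{b\alpha}\hat{\Gamma}_{\nu\beta\lambda}\Bigr]\,.
\end{align}
\end{subequations}
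Without spins the last one is
\begin{equation}
\hat{f}^\mu=-Gm_b\Bigl\{\bigl[4\epsilon_{ab}u_b^\mu-(2\epsilon_{ab}^2+1)u_a^\mu\bigr](u_aD_b)+(2\epsilon_{ab}^2-1)D_b^\mu\Bigr\}\,,
\end{equation}
which reproduces the 1PM equation of motion of Ref.~\cite{BF}. These operators commute with integration over $\tau$. Hence Eqs.~\eqref{mpd} and~\eqref{ssc} give, with the label $a$ omitted,
\begin{subequations}\label{deviations}
\begin{align}
\delta u^\mu&=\hat{f}^\mu I_1\,,\qquad\delta z^\mu=\hat{f}^\mu I_2\,,\\
\delta\Sigma^{\mu\nu}&=2\hat{\Gamma}^{[\mu}{}_{\alpha\beta}S^{\nu]\beta}u^\alpha I_1-2u^{[\mu}S^{\nu]\alpha}u^\beta\,\hat{k}_{\alpha\beta}I_0(0)\,.
\end{align}
\end{subequations}
The moments in Eq.~\eqref{source} change by
\begin{subequations}\label{dM}
\begin{align}
\delta M^{\mu\nu}={}&2m\,u^{(\mu}\delta u^{\nu)}+\Bigl[\tfrac12m\,u^\mu u^\nu P^{\alpha\beta}\hat{k}_{\alpha\beta}+\hat{\Gamma}^{(\mu}{}_{\alpha\beta}S^{\nu)\alpha}u^\beta+\hat{\Gamma}^\beta{}_{\beta\alpha}S^{\alpha(\mu}u^{\nu)}\Bigr]I_0\,,\\
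\delta M^{\alpha\mu\nu}={}&\delta\Sigma^{\alpha(\mu}u^{\nu)}+S^{\alpha(\mu}\delta u^{\nu)}+\tfrac12S^{\alpha(\mu}u^{\nu)}\,\hat{k}^\lambda_\lambda I_0\,.
\end{align}
\end{subequations}
Expanding also the delta function to first order in $\delta z$, we find the field of the corrected source,
\begin{equation}\label{hsource}
\mathcal{S}_{ab}^{\mu\nu}=-4G\Bigl\{\bigl\langle\delta M^{\mu\nu}\bigr\rangle_a-\partial_\alpha\bigl\langle\delta M^{\alpha\mu\nu}+m\,u^\mu u^\nu\delta z^\alpha\bigr\rangle_a+\partial_\alpha\partial_\beta\bigl\langle S^{\alpha(\mu}u^{\nu)}\delta z^\beta\bigr\rangle_a\Bigr\}\,.
\end{equation}

\subsection{The complete field}

Let $h_{ab}=\mathcal{F}_{ab}+\mathcal{F}_{ba}+\mathcal{S}_{ab}+\mathcal{S}_{ba}$ for $a\neq b$. The 2PM field of the $N$ spinning bodies is
\begin{equation}\label{field}
h^{\mu\nu}=\sum_a\bigl(h_a^{\mu\nu}+h_{aa}^{\mu\nu}\bigr)+\sum_{a<b}h_{ab}^{\mu\nu}+\mathcal{O}(G^3)\,.
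\end{equation}
The same expression applies in the near zone and in the wave zone.

We must still verify the gauge condition. For a divergence-free $h^{\mu\nu}$, the divergence of Eq.~\eqref{Lambda} is
\begin{equation}
\partial_\beta\Lambda^{\alpha\beta}=\bigl(\Gamma^\alpha_{\mu\nu}-\tfrac12\delta^\alpha_\mu\partial_\nu h\bigr)\Box h^{\mu\nu}\,,
\end{equation}
with $\Gamma$ linearized. This is the quadratic part of the Bianchi identity. The first-order equations of motion, which are solved by Eqs.~\eqref{deviations}, imply $\nabla_\beta T^{\alpha\beta}=0$ at that order, that is,
\begin{equation}
\partial_\beta\bigl(|g|T^{\alpha\beta}\bigr)=-\bigl(\Gamma^\alpha_{\mu\nu}-\tfrac12\delta^\alpha_\mu\partial_\nu h\bigr)T^{\mu\nu}\,.
\end{equation}
Since $\Box h_a^{\mu\nu}=16\pi G\,T_a^{\mu\nu}$, the two divergences cancel in the source of each $h_{ab}$. Derivatives commute with the retarded integral, so $\partial_\beta h_{ab}^{\alpha\beta}=0$. Thus Eq.~\eqref{field} solves both equations~\eqref{EE}.

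\section{Derivation of the equations of motion}
\label{sec:eom}

\subsection{The regular field}
\label{sec:reg}

Near $\mathcal{L}_a$ only $h_a$, $h_{aa}$ and the terms $h_{ab}$ are singular. The last are derivatives of $F^{ab}_{\mu\nu}$, $L_{ab}$, $L_{ba}$, $\langle f\rangle_a$ and $\langle f\rangle_b$. Let us treat $\rho_a$ as an independent variable in Eqs.~\eqref{defs}. At $x=y_a$ and $\rho_a=0$ all the other denominators, and the arguments of the logarithms, are positive. Each of these functions therefore has the form $\Phi(x,\rho_a)/\rho_a$ with $\Phi$ analytic. Because $\rho_a^2=(R_aR_a)$ is a polynomial in $x$, the function splits into an analytic function divided by $\rho_a$ and the analytic part
\begin{equation}\label{regrule}
\Bigl[\frac{\Phi}{\rho_a}\Bigr]^\text{reg}=\frac{\Phi(x,\rho_a)-\Phi(x,-\rho_a)}{2\rho_a}=\sum_{j\geqslant0}\frac{(R_aR_a)^j}{(2j+1)!}\,\partial_\rho^{2j+1}\Phi(x,0)\,.
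\end{equation}
The splitting is unique and commutes with $\partial$, $D_a$ and $D_b$. A derivative of order $n$ at $x=y_a$ involves only the terms with $j\leqslant n/2$, so it is given by a finite sum. For $\langle f\rangle_a$ the rule yields half the retarded minus half the advanced potential.

Dimensional regularization selects this analytic part. In $3+\zeta$ spatial dimensions $\phi_a\propto\rho_a^{-1-\zeta}$. The term $h_{aa}$ carries a factor $\rho_a^{-2\zeta}$, and the terms odd in $\rho_a$ carry a factor $\rho_a^{-\zeta}$. Such terms are set to zero on the world line, together with their derivatives and the products that contain them. No pole in $\zeta$ mixes them with the analytic terms. Indeed, they are constructed locally by inverting
\begin{equation}
\Delta\bigl(\rho^s\hat{R}^L\bigr)=s(s+2\ell+1+\zeta)\,\rho^{s-2}\hat{R}^L\,,\qquad s=1-\zeta+2j\,,\quad j\geqslant0\,,
\end{equation}
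where $\hat{R}^L$ is a harmonic polynomial of degree $\ell$, and the coefficient does not vanish at $\zeta=0$. The field that acts on body $a$ is therefore
\begin{equation}\label{hreg}
h_{(a)}^{\mu\nu}=\sum_{b\neq a}\Bigl(h_b^{\mu\nu}+h_{bb}^{\mu\nu}+\bigl[h_{ab}^{\mu\nu}\bigr]^\text{reg}\Bigr)+\sum_{\substack{b<c\\ b,c\neq a}}h_{bc}^{\mu\nu}\,.
\end{equation}

\subsection{Accelerations and spin precession}

We insert the field~\eqref{hreg} in Eq.~\eqref{kmunu}, evaluate Eqs.~\eqref{mpd} and~\eqref{ssc} at $x=y_a$, and keep the terms up to order $G^2$. The derivatives with respect to $x$ are taken with the tangent lines held fixed, because the curvature of the world lines is already included in $\mathcal{S}_{ab}$.

So far the reference points were arbitrary, and the equations are manifestly Poincar\'e covariant. We may now take them all at the same coordinate time $t$, so that $y_a=(t,\bm{y}_a)$ and $u_a=\gamma_a(1,\bm{v}_a)$. Then
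\begin{equation}
\frac{\ud v_a^i}{\ud t}=\frac{1}{\gamma_a^2}\Bigl(\frac{\ud u_a^i}{\ud\tau}-v_a^i\frac{\ud u_a^0}{\ud\tau}\Bigr)\,,\qquad\frac{\ud S_a^{\mu\nu}}{\ud t}=\frac{1}{\gamma_a}\frac{\ud}{\ud\tau}\bigl(P^\mu_{a\alpha}P^\nu_{a\beta}\Sigma_a^{\alpha\beta}\bigr)
\end{equation}
form a closed system of ordinary differential equations. We have thus arrived at the main result.

\textit{For any $N$, any masses and velocities, and to linear order in each spin, the retarded 2PM field is given by Eq.~\eqref{field}, and the 2PM equations of motion and precession by Eqs.~\eqref{mpd} with the field~\eqref{hreg}. They are rational functions of the simultaneous positions, four-velocities and spins and of the square roots $\rho_a$, $d_{ab}(0)$, $d_{ab}(\tau_a)$ and $(\epsilon_{ab}^2-1)^{1/2}$, plus such functions multiplied by one of the logarithms in Eqs.~\eqref{L12} and~\eqref{In}.}

The last sentence follows by inspection, since the distances~\eqref{invariants} are $d_2=d_{12}(\tau_1)$ and $d_1=d_{21}(\tau_2)$, and differentiation preserves this class of functions.

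The three-body terms need no regularization. Without spins, for instance, the pair $b,c$ gives to a third body $a$ the acceleration
\begin{equation}
\Bigl(\frac{\ud u_a^\mu}{\ud\tau}\Bigr)_{bc}=-P_a^{\mu\nu}u_a^\alpha u_a^\beta\Bigl[\partial_\alpha k^{bc}_{\beta\nu}-\tfrac12\partial_\nu k^{bc}_{\alpha\beta}-k^{b\,\lambda}_\nu\Gamma^c_{\lambda\alpha\beta}-k^{c\,\lambda}_\nu\Gamma^b_{\lambda\alpha\beta}\Bigr]_{x=y_a}\,.
\end{equation}
Here $k^b=\hat{k}\phi_b$ and $\Gamma^b=\hat{\Gamma}\phi_b$ are the first-order quantities~\eqref{ops}, and
\begin{align}\label{kbc}
k^{bc}_{\mu\nu}={}&-h_{bc\,\mu\nu}+\tfrac12\eta_{\mu\nu}h^\lambda_{bc\,\lambda}\nonumber\\
&+\frac{4G^2m_bm_c}{\rho_b\rho_c}\Bigl[2u_{b\mu}u_{b\nu}+2u_{c\mu}u_{c\nu}-8\epsilon_{bc}u_{b(\mu}u_{c\nu)}-(2\epsilon_{bc}^2-1)\eta_{\mu\nu}\Bigr]\,.
\end{align}

\subsection{Radiation reaction}

The inversion $x\to-x$, $\tau\to-\tau$ maps $(y_a,u_a,S_a)$ to $(-y_a,u_a,-S_a)$ and exchanges retarded and advanced solutions. The radiation field is therefore given in closed form by
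\begin{equation}
h_\text{rad}^{\mu\nu}=\frac12\sum_{a<b}\Bigl[h_{ab}^{\mu\nu}(x;y,u,S)-h_{ab}^{\mu\nu}(-x;-y,u,-S)\Bigr]\,.
\end{equation}
The one-body terms drop out, being stationary in their rest frames. The two fields in the bracket have the same source, so $h_\text{rad}$ solves the linearized vacuum equations.

Likewise, if $\mathcal{A}_a^\mu(y,u,S)$ denotes the 2PM value of $\ud u_a^\mu/\ud\tau$, its conservative and dissipative parts are
\begin{equation}
\mathcal{A}_a^\text{cons}=\tfrac12\bigl[\mathcal{A}_a(y,u,S)-\mathcal{A}_a(-y,u,-S)\bigr]\,,\qquad\mathcal{A}_a^\text{diss}=\tfrac12\bigl[\mathcal{A}_a(y,u,S)+\mathcal{A}_a(-y,u,-S)\bigr]\,.
\end{equation}
The second is the $N$-body radiation reaction at order $G^2$, to all orders in the velocities. Its three-body part is the action on one body of the wave emitted by a pair of other bodies.

\section{Higher multipoles and tidal couplings}
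\label{sec:multi}

The result extends beyond the pole-dipole model. We assume that the bodies are described by the variables $(z,u,\Sigma)$ and have the following properties.
\begin{enumerate}
\item The source $|g|T^{\mu\nu}$ is a finite sum of derivatives of delta functions on the world lines.
\item Its coefficients, as well as $\Sigma$, $\ud u/\ud\tau$ and $\ud\Sigma/\ud\tau$, are series in $k_{\mu\nu}$ and finitely many of its derivatives at the particle, with coefficients polynomial in $u$ and $S$. For $k_{\mu\nu}=0$ we have $\Sigma=S$, and $u$ and $\Sigma$ are constant.
\item These evolution equations imply $\nabla_\nu T^{\mu\nu}=0$.
\end{enumerate}
This is the usual effective description of bodies with spin-induced multipoles~\cite{LS} and adiabatic tidal couplings, truncated at a finite order and with the accelerations eliminated. We show that its 2PM field and equations of motion are again finite derivatives of the functions found above and of powers of $\rho_a$.

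The first-order field is $h_a=-4Gt_a\phi_a$, where $t_a^{\mu\nu}$ is now some polynomial in $D_a$. Conservation in flat space gives $t_a^{\mu\nu}D_{a\nu}\phi_a=0$, which forces the term without derivatives to be a multiple $m_au_a^\mu u_a^\nu$ of $u_a^\mu u_a^\nu$. Equation~\eqref{hfield} then holds with two changes. In $K$, the product $m_am_b$ is replaced by the product of the traces of $t_a$ and $t_b$. In the first term, the monopole part of $t_a^{\mu\nu}D_{b\mu}D_{b\nu}$ still gives a derivative of $L_{ba}$. Every other part contains both $D_a$ and $D_b$, and gives a derivative of $F^{ab}_{\mu\nu}$.

By the second property, the first-order changes of the velocity, position, spin and source coefficients are polynomials in $D_b$ applied to $I_0$, $I_0(0)$, $I_1$ and $I_2$. Hence $\mathcal{S}_{ab}$ is a finite sum of derivatives of $\langle f\rangle_a$, with $f$ of this type.

The source of $h_{aa}$ is a sum of products of derivatives of $\phi_a$, with $j\geqslant2$ derivatives in all. It therefore decomposes into terms $\rho_a^{-j-2}\hat{n}^L$, where $\hat{n}^L$ is a spherical harmonic of degree $\ell$ and $j-\ell$ is even. We have
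\begin{equation}
\Delta\bigl(\rho^{-j}\hat{n}^L\bigr)=(j+\ell)(j-\ell-1)\,\rho^{-j-2}\hat{n}^L\,,
\end{equation}
and the coefficient cannot vanish. So $h_{aa}$ is a finite sum of terms $\rho_a^{-j}\hat{n}^L$, with no logarithm and no pole. Its divergence is a harmonic function made of terms $\rho_a^{-j-1}\hat{n}^L$ with $j-\ell$ odd, and so it vanishes.

Finally, the third property gives the gauge condition for $h_{ab}$ as in Sec.~\ref{sec:field}. The regularization of Sec.~\ref{sec:reg} is unchanged, because it acts on the same basic functions. This establishes the extension. In particular, no new function appears at order $G^2$ at any finite order in the spins.

\appendix

\section{Evaluation of the tensor $F_{\mu\nu}$}
\label{app:proof}

\subsection{The Hessian integrated along a segment}

We keep the frame and notation of Sec.~\ref{sec:segment}. At the two ends of the segment we set
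\begin{equation}
\bm{n}_\pm=\frac{\bm{p}_\pm}{r_\pm}\,,\qquad\bm{q}_\pm=r_\pm\nabla\psi(\bm{p}_\pm)=\frac{\bm{n}+\bm{n}_\pm}{1+\bm{n}\cdot\bm{n}_\pm}\,,\qquad\nu=\bm{q}_+\cdot\bm{q}_-\,.
\end{equation}
The segment has length $\lambda=l_2(\epsilon^2-1)^{1/2}$. Using Eqs.~\eqref{ends},
\begin{equation}
E\equiv r_+r_-(1+\bm{n}_+\cdot\bm{n}_-)=\tfrac12\bigl[(r_++r_-)^2-\lambda^2\bigr]=\tfrac12\bigl(l_1^2+2\epsilon\,l_1l_2+l_2^2\bigr)=\frac{\mathcal{D}}{Q}\,.
\end{equation}
We claim that
\begin{subequations}\label{hessian}
\begin{align}
&\int_{\tau_-}^{\tau_+}\ud\tau\,\nabla\nabla\psi=-\frac{l_2}{E}\,H\,,\\
&H=\bm{q}_-\otimes(\bm{n}_-+\bm{q}_+)+\bm{q}_+\otimes(\bm{n}_++\bm{q}_-)-\bm{n}\otimes(\bm{q}_-+\bm{q}_+)-\nu\,(1-\bm{n}\otimes\bm{n})\,.
\end{align}
\end{subequations}

The left side is symmetric, and it is traceless because $\psi$ is harmonic. Its contraction with $\bm{p}_+-\bm{p}_-$ is $l_2(\bm{q}_+/r_+-\bm{q}_-/r_-)$. Since $\bm{n}\cdot\nabla\psi=1/r$, its contraction with $\bm{n}$ is the gradient, under rigid translation of the segment, of
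\begin{equation}
\int_{\tau_-}^{\tau_+}\frac{\ud\tau}{r}=\frac{l_2}{\lambda}\ln\frac{r_++r_-+\lambda}{r_++r_--\lambda}\,.
\end{equation}
That gradient is $-(l_2/E)(\bm{n}_++\bm{n}_-)$. A symmetric traceless $3\times3$ matrix is fixed by its action on two independent vectors. It is therefore enough to check these properties on the right side, the degenerate configurations following by continuity.

Writing $\bm{n}_\pm=(1+\bm{n}\cdot\bm{n}_\pm)\bm{q}_\pm-\bm{n}$ shows that $H$ is symmetric. From $\bm{q}_\pm\cdot\bm{n}=\bm{q}_\pm\cdot\bm{n}_\pm=1$ we get $\text{tr}\,H=0$ and $H\bm{n}=\bm{n}_++\bm{n}_-$. Next let $c_\pm=\bm{n}\cdot\bm{n}_\pm$ and $q=\bm{q}_+\cdot\bm{n}_-=(1+c_-)\nu-1$. Then
\begin{align}
H\bm{n}_-&=\bm{n}_-+\bm{q}_++q(\bm{n}_++\bm{q}_-)-c_-(\bm{q}_-+\bm{q}_+)-(1+q)(\bm{q}_--\bm{n})\nonumber\\
&=\bigl[1-c_-+q(1+c_+)\bigr]\bm{q}_+=(1+\bm{n}_+\cdot\bm{n}_-)\,\bm{q}_+\,,
\end{align}
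and the same holds with $+$ and $-$ exchanged. This gives the required contraction with $\bm{p}_+-\bm{p}_-$ and proves Eqs.~\eqref{hessian}.

\subsection{Covariant form}

We now evaluate $F(\xi,\xi')=F_{\mu\nu}\xi^\mu\xi'^\nu$. Since $u_1^\mu F_{\mu\nu}=F_{\mu\nu}u_2^\nu=0$, we may add multiples of $u_1$ to $\xi$ and of $u_2$ to $\xi'$ so as to have $(X_1\xi)=(X_2\xi')=0$. The two projectors in Eq.~\eqref{Fmunu} do exactly this. We denote the remaining contractions by
\begin{equation}
A_0=(X_2\xi)\,,\quad A_a=(u_a\xi)\,,\qquad B_0=(X_1\xi')\,,\quad B_a=(u_a\xi')\qquad(a=1,2)\,.
\end{equation}
When $\mathcal{L}_2$ is translated by $\xi'$, the null conditions defining the ends give $\delta\tau_+=(X_2\xi')/\rho_2=0$ and $\delta\tau_-=(Z_-\xi')/d_2$, where $(Z_-\xi')=l_2B_2-B_0$. Equations~\eqref{Vline} and~\eqref{hessian} then yield
\begin{equation}\label{Fstep}
F(\xi,\xi')=\frac{l_2}{2\rho_1E}H(\xi,\xi')+\frac{(q_-\xi)(Z_-\xi')}{2\rho_1r_-d_2}\,.
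\end{equation}

As four-vectors orthogonal to $u_1$, we have $n=X_1/\rho_1-u_1$, $p_+=-P_1Z$ and $p_-=-P_1Z_-$. Let $b_+=-(u_1X_2)=\frac12(s_1-\lb_1)$ and $Y=b_+X_1-\rho_1X_2$. From Eqs.~\eqref{ends},
\begin{equation}
q_+=\frac{2}{s_1}\Bigl(\rho_1n+\frac{Y}{\lb_1}\Bigr)\,,\qquad q_-=\frac{2}{s_2}\Bigl(\frac{Y}{l_2}+\epsilon X_1-\rho_1u_2\Bigr)\,.
\end{equation}
Using $(YY)=b_+\rho_1Z^2$, $(nY)=Z^2/2$ and $(u_2X_1)=-\frac12(s_2-\lb_2)$, we find
\begin{equation}\label{Calt}
\nu=\frac{2\rho_1C}{\lb_1s_1s_2}\,,\qquad C=\tfrac12(s_1+\lb_1)s_2+b_+\lb_2+\epsilon Z^2-2\rho_1\rho_2\,.
\end{equation}
This $C$ is the same as in Eqs.~\eqref{W}. The contractions needed in Eq.~\eqref{Fstep} are
\begin{align}
(n\xi)&=-A_1\,, & (n\xi')&=\frac{B_0}{\rho_1}-B_1\,,\nonumber\\
(q_+\xi)&=-\frac{2\rho_1}{\lb_1s_1}(A_0+\lb_1A_1)\,, & (q_+\xi')&=\Bigl(\frac{1}{\lb_1}+\frac{1}{s_1}\Bigr)B_0-\frac{2\rho_1}{s_1}B_1\,,\nonumber\\
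(q_-\xi)&=-\frac{2\rho_1}{l_2s_2}(A_0+l_2A_2)\,, & (q_-\xi')&=\frac{2}{s_2}\Bigl[\Bigl(\frac{b_+}{l_2}+\epsilon\Bigr)B_0-\rho_1B_2\Bigr]\,,\nonumber\\
(n_+\xi')&=\frac{B_0+(l_1-d_1)B_1}{d_1}\,, & (n_-\xi')&=B_1-\frac{(Z_-\xi')}{r_-}\,.
\end{align}
The denominator $r_-$ cancels, because $E-l_2d_2=l_1r_-$, and we are left with
\begin{align}
E\,F(\xi,\xi')={}&-\frac{C}{Qs_1s_2}\Bigl[(\xi\xi')+\frac{A_1B_0}{\rho_1}\Bigr]+\frac{l_2A_1}{2\rho_1}\bigl[(q_+\xi')+(q_-\xi')\bigr]\nonumber\\
&-\frac{A_0+l_2A_2}{s_2}\Bigl[\Bigl(\frac{1}{s_1}+\frac{1}{Qd_2}-\frac{1}{\lb_1}\Bigr)B_0+\frac{l_1}{s_1}B_1+\frac{l_1}{d_2}B_2\Bigr]\nonumber\\
&-\frac{A_0+\lb_1A_1}{Qs_1}\bigl[(n_+\xi')+(q_-\xi')\bigr]\,.
\end{align}
We multiply by $-Q$ and use $Ql_1=\lb_2$, $Ql_2=\lb_1$ and $2\rho_a=s_a-l_a$. The poles in $\lb_1$ cancel in the coefficient of $A_0B_0$. The poles in $\rho_1$ cancel in the coefficient of $A_1B_0$, by Eq.~\eqref{Calt}. The coefficient of $(\xi\xi')$ in $-\mathcal{D}F(\xi,\xi')$ is $C/(s_1s_2)$, and the other nine are
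\begin{align}
A_0B_0&:\ \frac{1}{d_1s_1}+\frac{1}{d_2s_2}+\frac{2\epsilon}{s_1s_2}\,, & A_1B_2,\,A_2B_1&:\ \frac{Z^2}{s_1s_2}\,,\nonumber\\
A_1B_1&:\ \frac{Z^2}{d_1s_1}\,, & A_2B_2&:\ \frac{Z^2}{d_2s_2}\,,\nonumber\\
A_0B_1&:\ \frac{l_1}{d_1s_1}-\frac{1}{s_1}+\frac{\lb_2}{s_1s_2}\,, & A_0B_2&:\ \frac{\lb_2}{d_2s_2}-\frac{1}{s_2}+\frac{l_1}{s_1s_2}\,,\nonumber\\
A_1B_0&:\ \frac{\lb_1}{d_1s_1}-\frac{1}{s_1}+\frac{l_2}{s_1s_2}\,, & A_2B_0&:\ \frac{l_2}{d_2s_2}-\frac{1}{s_2}+\frac{\lb_1}{s_1s_2}\,.
\end{align}
These are the coefficients of $W_{\alpha\beta}\xi^\alpha\xi'^\beta$, which proves Eq.~\eqref{Fmunu}.

\section{Comparison with the post-Newtonian metric}
\label{app:PN}

We consider spinless bodies, with reference points simultaneous with $x$, and work to first order in the velocities. Let $\bm{a}_1=-Gm_2\bm{n}_{12}/r_{12}^2$ be the Newtonian acceleration. Equations~\eqref{hfield}, \eqref{hsource} and~\eqref{kbc} give for the $m_1m_2$ part of $g_{00}$
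\begin{equation}
G^2m_1m_2\Bigl(16F^\lambda{}_\lambda-\frac{12}{r_1r_2}\Bigr)+\Bigl\{2Gm_1\Bigl[\bigl\langle3Gm_2I_0+4\bm{v}_1\cdot\delta\bm{u}\bigr\rangle_1-\partial_\alpha\langle\delta z^\alpha\rangle_1\Bigr]+1\leftrightarrow2\Bigr\}\,.
\end{equation}
To the required accuracy,
\begin{equation}
\langle I_0\rangle_1=\frac{1}{r_1r_{12}}+\frac{\dot{r}_{12}}{r_{12}^2}\,,\qquad\langle\delta\bm{u}\rangle_1=-\bm{a}_1\,,\qquad\partial_\alpha\langle\delta z^\alpha\rangle_1=\tfrac12\bm{a}_1\cdot\bm{n}_1-\tfrac13r_1\,\dot{\bm{a}}_1\cdot\bm{n}_1\,,
\end{equation}
and Eq.~\eqref{trace} reads $2F^\lambda{}_\lambda=1/(r_1r_2)-\langle I_0\rangle_1-\langle I_0\rangle_2$. With $2r_1r_{12}\,\bm{n}_1\cdot\bm{n}_{12}=r_2^2-r_1^2-r_{12}^2$, the sum is
\begin{equation}
G^2m_1m_2\Bigl(-\frac{2}{r_1r_2}-\frac{r_1}{2r_{12}^3}+\frac{r_1^2}{2r_2r_{12}^3}-\frac{5}{2r_2r_{12}}+\frac{4\dot{r}_{12}}{3r_{12}^2}\Bigr)+1\leftrightarrow2\,.
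\end{equation}
This agrees with the $G^2m_1m_2$ terms of orders $c^{-4}$ and $c^{-5}$ in Eq.~(7.2a) of Ref.~\cite{BFP}. The last term is dissipative.

\section{The two-body self-force for collinear motion}
\label{app:self}

A fully relativistic test of the regularization is provided by the $m_1m_2$ term in the acceleration of a spinless body. Let body 1 be momentarily at rest at the origin, and let body 2 move along the negative $z$ axis. As in Ref.~\cite{Bel}, we choose for $y_2$ the retarded point of $y_1$, and we call its distance $r$. We pose $A=r/\rho_2(y_1)$ and $\kappa=(1-A^2)/2$, so that $\epsilon A=1-\kappa$ and $u_2^z=-\kappa/A$. The term in question is
\begin{equation}
\frac{\ud u_1^z}{\ud\tau}=\partial_t\bigl(h^{z\mu}u_{1\mu}\bigr)+\tfrac12\partial_z\bigl(k_{\mu\nu}u_1^\mu u_1^\nu\bigr)\,,
\end{equation}
where $h^{\mu\nu}=[h_{12}^{\mu\nu}]^\text{reg}$ and $k_{\mu\nu}=-h_{\mu\nu}+\frac12h\,\eta_{\mu\nu}$. We omit below the common factor $G^2m_1m_2$.

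The contribution of $\mathcal{F}_{12}+\mathcal{F}_{21}$ is
\begin{subequations}
\begin{align}
k_{\mu\nu}u_1^\mu u_1^\nu&=16\Bigl[\epsilon^2F^\lambda{}_\lambda-\bigl(\epsilon^2-\tfrac12\bigr)\partial_tL_{21}-\tfrac12(u_2\partial)L_{12}\Bigr]\,,\\
h^{z\mu}u_{1\mu}&=16\Bigl[u_2^z\bigl(\partial_tL_{12}-\epsilon\,\partial_tL_{21}+\epsilon F^\lambda{}_\lambda\bigr)-\bigl(\tfrac12\epsilon^2+\tfrac14\bigr)D_1^zL_{21}-\epsilon D_2^zL_{12}\Bigr]\,.
\end{align}
\end{subequations}
In the $(t,z)$ plane let $r_t=r+\kappa t$, so that $\rho_2=r_t/A+\epsilon z$ and $d_1=r_t-\kappa z$. The rule~\eqref{regrule} gives
\begin{align}
L_{12}^\text{reg}&=-\frac{\kappa}{2r_t}-\frac{\kappa^3z^2}{6r_t^3}+\mathcal{O}(z^4)\,,\qquad L_{21}^\text{reg}=\frac{1}{\rho_2}\Bigl(\ln A-\frac{\kappa z}{2r_t}\Bigr)+\mathcal{O}(z^2)\,,\nonumber\\
[F^\lambda{}_\lambda]^\text{reg}&=-\frac{\kappa A}{2r_t^2}-\frac{1}{2\rho_2d_1}+\mathcal{O}(z^2)\,,
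\end{align}
and, at $z=0$, $D_1^zL_{21}^\text{reg}=\kappa A/(2r_t^2)$ and $D_2^zL_{12}^\text{reg}=-\kappa(1-\kappa)/(2r_t^2)$.

The term $\mathcal{S}_{12}$ contributes $-\frac{11}{3}\partial_t[\epsilon(2\epsilon^2-3)/\rho_2^2]$ to the acceleration. To first order in $\tau_2=A(t-z)$, the remaining field is
\begin{equation}
\mathcal{S}_{21}^{\mu\nu}=-\frac{4}{\rho_2}\Bigl[\frac{2\epsilon^2+1}{d_1}u_2^\mu u_2^\nu-\frac{\epsilon(2\epsilon^2-3)\tau_2}{r^2}\bigl(u_2^\mu u_2^\nu+2u_2^{(\mu}\hat{e}^{\nu)}\bigr)\Bigr]\,,
\end{equation}
where $\hat{e}$ is the unit vector along $+z$ in the rest frame of body 2. The three contributions to $Ar^3\,\ud u_1^z/\ud\tau$ are then
\begin{align}
\mathcal{F}_{12}+\mathcal{F}_{21}&:\quad4-16\kappa-4\kappa^2+8\kappa^3+\tfrac{44}{3}\kappa^4+8\kappa(1-\kappa)(2\kappa^2+2\kappa-1)\ln A\,,\nonumber\\
\mathcal{S}_{12}&:\quad-\tfrac{22}{3}\kappa+22\kappa^2-\tfrac{44}{3}\kappa^4\,,\nonumber\\
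\mathcal{S}_{21}&:\quad3\kappa+10\kappa^2-8\kappa^3+\frac{4\kappa^5}{1-2\kappa}\,.
\end{align}
Their sum gives
\begin{equation}
\frac{\ud u_1^z}{\ud\tau}=\frac{G^2m_1m_2}{Ar^3}\Bigl[4-\frac{61}{3}\kappa+28\kappa^2+\frac{4\kappa^5}{1-2\kappa}+8\kappa(1-\kappa)(2\kappa^2+2\kappa-1)\ln A\Bigr]\,.
\end{equation}
This coincides, for every value of the relative velocity, with the collinear case of the retarded acceleration of Ref.~\cite{Bel}, as reproduced in Eqs.~(5.8)--(5.10) of Ref.~\cite{BDG}.

\end{document}
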